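\documentclass[11pt,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\setlist[enumerate]{label={\rm(\roman*)},leftmargin=5ex}
\newcommand{\cA}{\mathcal A}\newcommand{\cD}{\mathcal D}\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}\newcommand{\cG}{\mathcal G}\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}\newcommand{\cL}{\mathcal L}\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}\newcommand{\cP}{\mathcal P}\newcommand{\cR}{\mathcal R}
\newcommand{\cX}{\mathcal X}
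\newcommand{\Fp}{\mathbb F_p}\newcommand{\PP}{\mathbb P}\newcommand{\ZZ}{\mathbb Z}
\newcommand{\kk}{\Bbbk}\newcommand{\ad}{\mathrm{ad}}\newcommand{\eps}{\varepsilon}
\newcommand{\pD}{{}^{\mathrm{perv}}\!D}
\DeclareMathOperator{\Supp}{Supp}\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}\DeclareMathOperator{\cd}{cd}
\let\le\leqslant\let\ge\geqslant

\begin{document}

\title[A Lefschetz theorem with finite coefficients]{A Lefschetz theorem with finite coefficients\\ for partially ample subvarieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pre-images of sufficiently ample subvarieties are connected, but the Lefschetz hyperplane theorem fails for them with integer coefficients. We prove that it holds with $p$-torsion coefficients, in the full range of degrees, whenever the subvariety has partially ample reduction at $p$. This excludes a finite set of primes, which is the same for all morphisms to the ambient variety. Toric examples show that the criterion is sharp, and that any finite set of primes may have to be excluded.
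\end{abstract}

\maketitle

\section*{Introduction}

Hartshorne~\cite{Har} measured the positivity of a subvariety by the coherent cohomological dimension of its complement. Ottem~\cite{Ott} developed this into a notion of ample subscheme, using Totaro's $q$-ample line bundles~\cite{Tot}. Halic~\cite{Hal} studied the wider class of $q$-ample subschemes $Y\subset X$. His main theorem says that $f^{-1}(Y)$ is connected for every morphism $f:V\to X$ of irreducible projective varieties with $q\le\dim f(V)+\dim Y-\dim X-1$. He deduced from it a surjectivity statement for algebraic fundamental groups.

These are the lowest degrees of a Lefschetz theorem. In higher degrees, the answer depends on the coefficients. With rational coefficients and smooth complement the theorem is true~\cite[\S5]{Ott}, and de~Fernex--Lau~\cite{dFL} used it to compare Picard groups up to finite index. With integer coefficients it is false~\cite[Example~7.3]{Ott}. The known results about torsion need additional structure: a metric with partially positive curvature~\cite[Corollary~1.12(iii)]{Hal}, a vector bundle cutting out $Y$~\cite{Som}, or a special ambient variety such as projective space~\cite{Lyu}.

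We show that, for an arbitrary $q$-ample subscheme, torsion is controlled by arithmetic. It occurs only at the primes where partial ampleness is lost under reduction. The first of the three sections defines these \emph{exceptional} primes. The second one proves the following.

\begin{mainthm}[cf.~\ref{prop:finite}, \ref{thm:lef}, \ref{cor:pi}]
Let $X$ be a projective variety over an algebraically closed field of characteristic zero. Let $Y\subset X$ be a $q$-ample subscheme of codimension $\delta$, and put $c:=q+\delta-1$. Only finitely many primes are exceptional for $Y$. For every other prime $p$, the statements below hold.
\begin{enumerate}
\item Every constructible $\Fp$-sheaf $\cF$ on $X\setminus Y$ satisfies
\[H^i(X\setminus Y,\cF)=0\quad\text{for } i>\dim\Supp\cF+c.\]
\item Let $f:V\to X$ be any morphism from a projective variety such that $V\setminus f^{-1}(Y)$ is a local complete intersection. Suppose its fibres over $X\setminus Y$ have dimension at most $e$. Then
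\[H^i\big(V,f^{-1}(Y);\ZZ/p^k\big)=0\quad\text{for } i<\dim V-c-e,\ k\ge1.\]
\item If moreover $\dim V-c-e\ge3$, then $\pi_1^{alg}(f^{-1}(Y))\to\pi_1^{alg}(V)$ is surjective and its kernel has no quotient of order $p$.
\end{enumerate}
\end{mainthm}

Nothing is assumed about the singularities of $X$, $Y$ or $f^{-1}(Y)$. For arbitrarily singular $V$ there is a version of (ii) in intersection cohomology, whose degrees $0$ and $1$ give the connectedness theorem above (cf.~Remark~\ref{rmk:conn}).

For a single morphism $f$, the rational theorem gives (ii) for almost all $p$, simply because homology is finitely generated. It does not say which primes must be left out, nor that their set stays finite as $f$ varies. Here \emph{one finite set serves for all morphisms and all sheaves}, and it can be bounded by a finite computation in coherent cohomology. Part (iii) uses this uniformity even for $f=\mathrm{id}$. When there are no exceptional primes, we obtain the Lefschetz theorem with integer coefficients.

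The proof is $p$-adic. It relies on Scholze's primitive comparison theorem~\cite{Sch1} and on the almost coherence of nearby cycles, due to Zavyalov~\cite{Zav} and Bhatt--Lurie (see~\cite[\S3]{Bha}). The idea of proving topological vanishing theorems in this way is Scholze's~\cite{Sch2}; see also~\cite{Esn}. Bhatt~\cite{Bha} used these tools for Kodaira vanishing up to finite covers. We combine them with Arapura's Frobenius amplitude~\cite{Ara}.

The last section gives examples for which the criterion is necessary as well as sufficient, at every prime. Two stronger statements remain undecided here; they are formulated in Remark~\ref{rmk:open}.

\section{Partial ampleness at a prime}

\begin{notation}\label{not:XY}
The ground field $\kk$ is algebraically closed, of characteristic zero. We fix a projective variety $X$ and a closed subscheme $Y$ of codimension $\delta\ge1$. We write $\tilde X$ for the blow-up of $Y$ and $E$ for its exceptional divisor, so $X\setminus Y=\tilde X\setminus E$. For $q\ge0$ we put
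\[c:=q+\delta-1.\]
Following~\cite[Definition~1.2]{Hal}, $Y$ is \emph{$q$-ample} if every coherent sheaf $\cG$ on $\tilde X$ satisfies $H^i(\tilde X,\cG(mE))=0$ for $i>c$ and $m\gg0$.

A \emph{$p$-adic field} means a complete, algebraically closed extension $C$ of $\mathbb Q_p$, with a real absolute value. Its valuation ring is $\cO_C$ and its residue field is $\kappa$. Constructible sheaves and their cohomology refer to the \'etale topology, and $\Supp$ denotes the closure of the support. The results we quote are stated in the appendix.
\end{notation}

\subsection{Basic properties}

Let $L$ be a line bundle on a projective scheme $T$ over a perfect field of characteristic $p$. Its \emph{Frobenius amplitude}~\cite{Ara} is at most $c$, written $\phi(L)\le c$, if for every coherent sheaf $\cG$ one has
\[H^i(T,\cG\otimes L^{p^b})=0\quad\text{for } i>c,\ b\gg0.\]
Clearly $\phi(L)\le c$ if and only if $\phi(L^p)\le c$. By the projection formula, the condition is preserved under pull-back by finite morphisms.

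\begin{definition}\label{def:at-p}
We say that $Y$ is \emph{$q$-ample at the prime $p$} if there are a $p$-adic field $C\supset\kk$, a flat projective $\cO_C$-scheme $\cX$, and a line bundle $\cL$ on $\cX$ such that:
\begin{enumerate}
\item the generic fibre of $(\cX,\cL)$ is $(\tilde X_C,\cO(mE))$, for some $m\ge1$;
\item on the special fibre, $\phi(\cL_\kappa)\le c$.
\end{enumerate}
If $Y$ is $q$-ample, the primes at which it is not $q$-ample are called \emph{exceptional}.
\end{definition}

It is important that only the exponents $p^b$ appear. Vanishing for all large exponents is not an open condition in mixed characteristic (cf.~\cite[\S2]{dFL}).

The Frobenius amplitude can be bounded by a finite test. The argument is essentially that of Arapura~\cite{Ara} and Totaro~\cite{Tot}.

\begin{lemma}\label{lm:test}
Suppose that $\dim T\le n$, that $\cO(1)$ is very ample on $T$, and that $\cO_T$ is $\rho$-regular, with $\rho\ge1$. Then $\phi(L)\le c$ as soon as
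\begin{equation}\label{eq:test}
H^i(T,L(-j))=0\quad\text{for } i>c,\ \ 1\le j\le n+1+n\rho.
\end{equation}
\end{lemma}

\begin{proof}
Let $\cH$ be an $a$-regular sheaf. The kernel of the surjection $H^0(\cH(a))\otimes\cO(-a)\to\cH$ is $(a+\rho)$-regular. This follows from the long exact sequence and three facts (cf.~\ref{thm:mum}):
\begin{itemize}[leftmargin=5ex]
\item $H^i(\cO(\rho-i))=0$ for $i\ge1$;
\item $H^{i-1}(\cH(a+\rho-i))=0$ for $i\ge2$;
\item $H^0(\cH(a))\otimes H^0(\cO(\rho-1))\to H^0(\cH(a+\rho-1))$ is onto.
\end{itemize}

Let $\cG$ be coherent, $F$ the absolute Frobenius morphism, and $\cG_0:=F^b_*\cG$. Since $H^i(\cG_0(j))=H^i(\cG(jp^b))$, Serre vanishing shows that $\cG_0$ is $(n+1)$-regular for $b\gg0$. We get exact sequences
\[0\to\cG_{t+1}\to\cO(-n-1-t\rho)^{\oplus N_t}\to\cG_t\to0,\qquad t\ge0.\]
For $i>c$, the hypothesis gives
\[H^i(\cG\otimes L^{p^b})=H^i(\cG_0\otimes L)\hookrightarrow H^{i+1}(\cG_1\otimes L)\hookrightarrow\dots\hookrightarrow H^{i+n}(\cG_n\otimes L)=0.\qedhere\]
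\end{proof}

\subsection{The exceptional primes}

\begin{proposition}\label{prop:finite}
A $q$-ample subscheme has only finitely many exceptional primes.
\end{proposition}

\begin{proof}
Let $n:=\dim\tilde X$. Choose a very ample $\cO(1)$ on $\tilde X$ and $\rho\ge1$ such that $\cO_{\tilde X}$ is $\rho$-regular. Then choose $m$ such that $L:=\cO(mE)$ satisfies~\eqref{eq:test}.

Spread these data out to a flat projective scheme over a finitely generated subring $\Lambda\subset\kk$. The $\rho$-regularity and~\eqref{eq:test} are finitely many vanishing conditions. By semicontinuity they hold on all fibres, after inverting an element of $\Lambda$. By Chevalley's theorem, the image of $\Spec\Lambda\to\Spec\ZZ$ contains all but finitely many primes.

Let $p$ be in the image, and let $\mathfrak p\subset\Lambda$ lie over it. Take a discrete valuation ring of the fraction field of $\Lambda$ which dominates $\Lambda_{\mathfrak p}$. Extend its absolute value to $\kk$, and let $C$ be the completion of $\kk$. Then $C$ is a $p$-adic field and $\Lambda\subset\cO_C$. By Lemma~\ref{lm:test}, the base change to $\cO_C$ satisfies Definition~\ref{def:at-p}.
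\end{proof}

\begin{remark}
The proof is effective. Suppose the data extend to a flat projective scheme $\cX$ over the ring of integers of a number field, with $\cL$ extending $L$. Choose $\rho$ to work on all fibres, and $m$ afterwards. The groups $H^i(\cX,\cL(-j))$, with $i,j$ as in~\eqref{eq:test}, are then finite. Every exceptional prime divides the order of one of them.
\end{remark}

\section{Lefschetz properties}

\begin{notation}\label{not:model}
In \S\ref{ssct:kod} and \S\ref{ssct:artin}, $C$ is a $p$-adic field, $\cX$ is a flat projective $\cO_C$-scheme, and $\cL$ is a line bundle on it with $\phi(\cL_\kappa)\le c$. We put $\cX_0:=\cX\otimes\cO_C/p$.

Let $\cX^\ad$ be the adic space of the generic fibre $\cX_C$, and $\cO^+$ its \'etale sheaf of functions bounded by $1$. The model $\cL$ determines an invertible $\cO^+$-module $\cL^+$. Specialization is a morphism of ringed sites
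\[\nu:(\cX^\ad_{\text{\'et}},\cO^+/p)\to(\cX_0,\cO_{\cX_0}),\qquad\text{with }\ \nu^*\cL=\cL^+/p.\]
A constructible complex on $\cX_C$ and its pull-back to $\cX^\ad$ are denoted by the same letter. Tensor products with it are taken over $\Fp$.

We fix compatible powers $p^\eps\in\cO_C$, for $\eps\in\mathbb Q_{>0}$. An element, module or sheaf is \emph{almost zero} if it is killed by every $p^\eps$.
\end{notation}

\subsection{A Kodaira-type vanishing theorem}\label{ssct:kod}

\begin{lemma}\label{lm:serre}
Let $\cR$ be a quasi-coherent, almost coherent sheaf on $\cX_0$, and let $\eps>0$. Then $p^\eps$ kills $H^i(\cX_0,\cR\otimes\cL^{p^b})$, for $i>c$ and $b\gg0$.
\end{lemma}

\begin{proof}
First let $\cE$ be a vector bundle on $\cX_0$. The complex $R\Gamma(\cX_0,\cE\otimes\cL^{p^b})$ is perfect over the local ring $\cO_C/p$. For $b\gg0$, its derived reduction to $\kappa$ has no cohomology above degree $c$. By Nakayama's lemma, neither has the complex itself.

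In general we use descending induction on $i$; the groups vanish for $i>\dim\cX_0$. By~\ref{thm:zav}(ii), there are a vector bundle $\cE$ and a map $u:\cE\to\cR$ whose cokernel is killed by $p^{\eps/2}$. Its kernel is quasi-coherent and almost coherent. For $b\gg0$ we have
\[H^i(\operatorname{Im}(u)\otimes\cL^{p^b})\hookrightarrow H^{i+1}(\Ker(u)\otimes\cL^{p^b}),\]
and $p^{\eps/2}$ kills the right-hand side, by induction. It also kills $H^i(\Coker(u)\otimes\cL^{p^b})$, so the claim follows.
\end{proof}

The Frobenius of $\cO^+/p$ turns this asymptotic statement into one about $\cL$ itself.

\begin{proposition}\label{prop:kod}
Let $\cG$ be a bounded constructible complex of $\Fp$-sheaves on $\cX_C$, such that $\dim\Supp\cH^t(\cG)\le d-t$ for all $t$. Then
\[H^i(\cX^\ad,\cG\otimes\cL^+/p)\ \text{ is almost zero for } i>d+c.\]
\end{proposition}

\begin{proof}
By the hypercohomology spectral sequence, it suffices to treat a single sheaf $\cF$ with $\dim\Supp\cF\le d$. The schematic closure of $\Supp\cF$ in $\cX$ again satisfies~\ref{not:model}. By~\ref{thm:sch}, applied to the closed immersion, we may replace $\cX$ by this closure. So we assume $\dim\cX_C\le d$.

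Fix $i>d+c$ and $\eps>0$, and write $r:=p^b$. Consider the Leray spectral sequence
\[H^s\big(\cX_0,R^t\nu_*(\cF\otimes\cO^+/p)\otimes\cL^r\big)\ \Rightarrow\ H^{s+t}\big(\cX^\ad,\cF\otimes(\cL^r)^+/p\big).\]
There are $i+1$ terms with $s+t=i$. Those with $t>d$ are almost zero, by~\ref{thm:zav}(i). The others have $s>c$, so for $b\gg0$ they are killed by $p^{\eps/(i+1)}$, by~\ref{thm:zav}(i) and Lemma~\ref{lm:serre}. Hence we can fix $b$ such that
\begin{equation}\label{eq:large}
p^\eps\cdot H^i\big(\cX^\ad,\cF\otimes(\cL^r)^+/p\big)=0.
\end{equation}

Next, we claim that the additive map
\[\Phi:\cL^+/p^{1/r}\longrightarrow(\cL^r)^+/p,\qquad x\mapsto x^{\otimes r},\]
is an isomorphism of \'etale sheaves. The question is local, so we may take $\cL$ trivial. Injectivity holds because $|x^r|\le|p|$ is equivalent to $|x|\le|p^{1/r}|$. For surjectivity, let $g$ be a section of $\cO^+$. On the open set $\{|g|\le|p|\}$ it is zero modulo $p$. On the open set $\{|g|\ge|p|\}$ it vanishes nowhere, so it has an $r$-th root on a finite \'etale cover, and this root lies in $\cO^+$.

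Since $\Phi(p^{\eps/r}x)=p^\eps\Phi(x)$, equation~\eqref{eq:large} yields
\[p^{\eps/r}\cdot H^i\big(\cX^\ad,\cF\otimes\cL^+/p^{1/r}\big)=0.\]
The powers of $p^{1/r}$ define a filtration of $\cL^+/p$ with $r$ graded pieces, each isomorphic to $\cL^+/p^{1/r}$. Therefore $(p^{\eps/r})^r=p^\eps$ kills $H^i(\cX^\ad,\cF\otimes\cL^+/p)$. As $\eps$ was arbitrary, we are done.
\end{proof}

\subsection{Cohomology of the complement}\label{ssct:artin}

\begin{theorem}\label{thm:artin}
In the situation~\ref{not:model}, let $s$ be a section of $\cL$ over $\cX_C$, and $U:=\{s\ne0\}\subset\cX_C$. Then every constructible $\Fp$-sheaf $\cF$ on $U$ satisfies
\[H^i(U,\cF)=0\quad\text{for } i>\dim\Supp\cF+c.\]
\end{theorem}

For ample $\cL$ this is Artin's vanishing theorem. In the proof, a non-zero class is first detected on a region where $|s|$ is bounded from below. On such a region a high root of $s$ is nearly a unit, whereas multiplication by that root almost kills the class.

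\begin{proof}
Suppose the statement is false. Always $H^i(U,\cF)=0$ for $i>2\dim\Supp\cF$. So among the pairs $(i,\cF)$ with $H^i(U,\cF)\ne0$ we can choose one for which
\begin{equation}\label{eq:max}
i-d\ \text{ is maximal},\qquad\text{where } d:=\dim\Supp\cF.
\end{equation}
Thus $i>d+c$. Fix a non-zero class $\gamma\in H^i(U,\cF)$.

After multiplication by a power of $p$, the section $s$ extends to $\cX$. We measure $|s|$ with respect to local generators of $\cL$. For an integer $a\ge1$, the sets
\[U_a:=\{|s|\ge|p^a|\},\qquad T_a:=\{|s|\le|p^a|\}\]
are quasi-compact and open. They cover $\cX^\ad$, and $U_a$ lies over $U$.

\smallskip\noindent\emph{Step 1. There is an integer $a$ such that}
\begin{equation}\label{eq:detect}
p^{1/2}\cdot(\gamma\otimes1)\ne0\quad\text{in }H^i(U_a,\cF\otimes\cO^+/p).
\end{equation}
Let $j:U\to\cX_C$ be the inclusion and $\omega$ the dualizing complex of $\cX_C$ with $\Fp$-coefficients. We regard $\gamma$ as an element of $H^i(\cX_C,Rj_*\cF)$. Let $\cD$ be the Verdier dual of $Rj_*\cF$. By duality, there is $\eta\in H^{-i}(\cX_C,\cD)$ such that $\eta\cup\gamma\ne0$ in $H^0(\cX_C,\omega)$.

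The complex $\cD$ is the extension by zero of the dual of $\cF$. So it vanishes on the zero locus of $s$, which is $\bigcap_aT_a$. By~\ref{thm:hub}, the restriction of $\eta$ to $T_a$ is zero for some $a$. Hence $\eta$ lifts to a class
\[\tilde\eta\in H^{-i}_B(\cX^\ad,\cD),\qquad B:=\cX^\ad\setminus T_a.\]
The closed set $B$ is contained in the open set $U_a$. Cup product with $\tilde\eta$ and excision give an $\cO_C$-linear map
\begin{align*}
H^i(U_a,\cF\otimes\cO^+/p)\to H^0_B(U_a,\omega\otimes\cO^+/p)&=H^0_B(\cX^\ad,\omega\otimes\cO^+/p)\\
&\to H^0(\cX^\ad,\omega\otimes\cO^+/p),
\end{align*}
which sends $\gamma\otimes1$ to $(\eta\cup\gamma)\otimes1$. By~\ref{thm:sch}, the kernel of
\[H^0(\cX_C,\omega)\otimes\cO_C/p\to H^0(\cX^\ad,\omega\otimes\cO^+/p)\]
is almost zero. The element $(\eta\cup\gamma)\otimes p^{1/2}$ is not killed by $p^{1/4}$, so it does not belong to this kernel. This proves~\eqref{eq:detect}.

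\smallskip\noindent\emph{Step 2. We extract a root of $s$.}
Fix a power $r$ of $p$ with $a/r<1/2$. There are a finite, locally free, surjective morphism $\pi:\cX'\to\cX$, a line bundle $\cL'$ on $\cX'$, and a section $s'$ of $\cL'$, such that
\[(\cL'^{\,r},s'^{\,r})\cong(\pi^*\cL,\pi^*s).\]
This is the construction of Bloch--Gieseker~\cite{BG}. Write $\cL=\cA_1\otimes\cA_2^{-1}$ with $\cA_1,\cA_2$ very ample, and consider the resulting morphism $\cX\to\PP^{n_1}\times\PP^{n_2}$. Base change by the map which raises all coordinates to the $r$-th power produces an $r$-th root of $\cL$. Then take the cyclic cover of degree $r$ defined by $s$.

The scheme $\cX'$ is flat and projective over $\cO_C$. Since $\pi$ is finite and $r$ is a power of $p$, we have $\phi(\cL'_\kappa)\le c$. Let $U':=\pi^{-1}(U)$ and $U'_a:=\pi^{-1}(U_a)$.

\smallskip\noindent\emph{Step 3. We lift $\gamma$ to $U'$.}
Endow $\Supp\cF\subset U$ with its reduced structure. As $C$ has characteristic zero, it contains a dense open subset $S$ over which $S':=(\pi^{-1}S)_{\mathrm{red}}$ is finite, \'etale and surjective. Let $\cF'$ be the extension by zero to $U'$ of the pull-back of $\cF$ to $S'$. Summation over the fibres of $S'\to S$ defines
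\[\tau:\pi_*\cF'\to\cF,\]
which is surjective over $S$. The support of $\Coker\tau$ has dimension less than $d$, and that of $\Ker\tau$ has dimension at most $d$. The maximality~\eqref{eq:max} gives
\[H^i(U,\Coker\tau)=0,\qquad H^{i+1}(U,\Ker\tau)=0.\]
Therefore $\gamma=\tau(\gamma')$, for some $\gamma'\in H^i(U,\pi_*\cF')=H^i(U',\cF')$.

\smallskip\noindent\emph{Step 4. Conclusion.}
The inclusion $j':U'\to\cX'_C$ is affine, so $\dim\Supp R^tj'_*\cF'\le d-t$, by~\ref{thm:perv}(i). Since $i>d+c$, Proposition~\ref{prop:kod} shows that the class
\[\gamma'\otimes s'\in H^i\big(\cX'^{\,\ad},Rj'_*\cF'\otimes\cL'^+/p\big)\]
is almost zero. On $U'_a$ we have $|s'|\ge|p^{a/r}|$. Hence $x\mapsto p^{a/r}x/s'$ defines there an $\cO^+$-linear map $\cL'^+\to\cO^+$, which sends $s'$ to $p^{a/r}$. It follows that $p^{a/r}(\gamma'\otimes1)$ is almost zero in $H^i(U'_a,\cF'\otimes\cO^+/p)$.

By~\ref{thm:sch}, applied to $\pi$, the map
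\[H^i(U_a,\pi_*\cF'\otimes\cO^+/p)\to H^i(U'_a,\cF'\otimes\cO^+/p)\]
has almost zero kernel. So $p^{a/r}(\gamma'\otimes1)$ is almost zero already on the left. Applying $\tau$, we find that $p^{a/r}(\gamma\otimes1)$ is almost zero in $H^i(U_a,\cF\otimes\cO^+/p)$. As $a/r<1/2$, this contradicts~\eqref{eq:detect}.
\end{proof}

\subsection{Application to pre-images}

\begin{notation}\label{not:V}
We return to~\ref{not:XY}. Let $f:V\to X$ be a morphism from a projective scheme, and put $Z:=f^{-1}(Y)$, $V^\circ:=V\setminus Z$. We assume that $V^\circ$ has pure dimension $v$, and that the fibres of $V^\circ\to X\setminus Y$ have dimension at most $e$. Relative cohomology is $H^i(V,Z;-)=H^i_c(V^\circ,-)$. We abbreviate `local complete intersection' by \emph{lci}.
\end{notation}

\begin{theorem}\label{thm:lef}
Suppose $Y$ is $q$-ample at $p$.
\begin{enumerate}
\item For every constructible $\Fp$-sheaf $\cF$ on $X\setminus Y$, one has $H^i(X\setminus Y,\cF)=0$ for $i>\dim\Supp\cF+c$.
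\item For every perverse $\Fp$-sheaf $\cP$ on $V^\circ$, one has $H^i_c(V^\circ,\cP)=0$ for $i<-c-e$. In particular, the intersection cohomology $I\!H^i_c(V^\circ,\Fp)$ vanishes for $i<v-c-e$.
\item Suppose $V^\circ$ is lci, and let $\cM$ be a locally constant sheaf of finite abelian $p$-groups on $V$. Then $H^i(V,Z;\cM)=0$ for $i<v-c-e$. That is,
\[H^i(V,\cM)\to H^i(Z,\cM)\ \text{ is }\begin{cases}\text{an isomorphism,}&\text{for } i<v-c-e-1;\\ \text{injective,}&\text{for } i=v-c-e-1.\end{cases}\]
\item If $V^\circ$ is smooth, one may replace $e$ in {\rm(iii)} by the defect $e':=\dim(V^\circ\times_XV^\circ)-v\le e$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) The cohomology does not change under the extension $\kk\subset C$. Apply Theorem~\ref{thm:artin} to the model in~\ref{def:at-p} and to the canonical section of $\cO(mE)$.

(ii) Let $\cP^*$ be the Verdier dual of $\cP$. By~\ref{thm:perv}(ii), we have $\dim\Supp R^tf_*\cP^*\le e-t$. By (i) and the Leray spectral sequence, $H^i(V^\circ,\cP^*)=0$ for $i>c+e$. This group is dual to $H^{-i}_c(V^\circ,\cP)$.

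(iii) Filtering by the subsheaves $p^k\cM$, we may assume that $p\cM=0$. Then $\cM[v]$ is perverse on $V^\circ$, by~\ref{thm:perv}(iii), and (ii) applies.

(iv) Again let $p\cM=0$. The locus in $X\setminus Y$ where the fibres are $k$-dimensional has dimension at most $v+e'-2k$. On it, the stalks of $R^tf_*\cM^\vee$ vanish for $t>2k$. So over $X\setminus Y$ we have $\dim\Supp R^tf_*\cM^\vee\le v+e'-t$. By (i), $H^i(V^\circ,\cM^\vee)=0$ for $i>v+e'+c$. Poincar\'e duality finishes the proof.
\end{proof}

\begin{remark}\label{rmk:conn}
The theorem contains the connectedness result~\cite[Theorem~2.7]{Hal}, whose hypothesis reads $c\le\dim f(V)-2$, with $V$ irreducible. Indeed, normalization and Stein factorization reduce it to the case where $V$ is normal and $f$ is finite. Take a non-exceptional prime $p$. The lowest cohomology sheaf of the intersection complex of $V^\circ$ is $\Fp$. Hence, for $i=0,1$,
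\[H^i(V,Z;\Fp)\hookrightarrow I\!H^i_c(V^\circ,\Fp)=0.\]
Thus $H^0(Z,\Fp)=\Fp$. For normal $V$, the surjectivity of $\pi_1^{alg}(Z)\to\pi_1^{alg}(V)$ follows by applying connectedness to the connected finite \'etale covers of $V$.
\end{remark}

\begin{corollary}\label{cor:pi}
Suppose that $Y$ is $q$-ample at $p$, $V$ is connected, $V^\circ$ is lci, and $v-c-e\ge3$.
\begin{enumerate}
\item The map $\pi_1^{alg}(Z)\to\pi_1^{alg}(V)$ is surjective, and its kernel $K$ has no continuous quotient of order $p$.
\item The cokernel of $\Pic(V)\to\Pic(Z)$ has no $p$-torsion.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) Theorem~\ref{thm:lef}(iii) applies to each connected finite \'etale cover $V_1\to V$. The pre-image $Z_1\subset V_1$ of $Z$ is therefore connected, which gives the surjectivity, and $H^1(V_1,\Fp)\cong H^1(Z_1,\Fp)$. In the limit over the pointed covers we obtain
\[\operatorname{Hom}_{\mathrm{cont}}(K,\Fp)=\varinjlim H^1(Z_1,\Fp)=\varinjlim H^1(V_1,\Fp)=0.\]

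(ii) Restriction is bijective on $H^1(-,\mu_p)$ and injective on $H^2(-,\mu_p)$. By the Kummer sequence, $\Pic(V)[p]\to\Pic(Z)[p]$ is surjective and $\Pic(V)/p\to\Pic(Z)/p$ is injective. Suppose that $x\in\Pic(Z)$ and $px=y|_Z$, with $y\in\Pic(V)$. Then $y=pz$ for some $z\in\Pic(V)$. The element $x-z|_Z$ is $p$-torsion, so it comes from $V$.
\end{proof}

\begin{corollary}\label{cor:Z}
Let $\kk=\mathbb C$. Suppose that $Y$ is $q$-ample and $V^\circ$ is lci. For $i<v-c-e$, the group $H_i(V,Z;\ZZ)$ is finite, and only exceptional primes divide its order. In particular it vanishes if there are no exceptional primes.
\end{corollary}

\begin{proof}
The group is finitely generated. For non-exceptional $p$, its reduction modulo $p$ embeds into $H_i(V,Z;\Fp)$, which vanishes by~\ref{thm:lef}(iii).
\end{proof}

\begin{remark}\label{rmk:open}
We have neither proved nor disproved the following two strengthenings.
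\begin{enumerate}
\item The groups in Corollary~\ref{cor:Z} are killed by a single positive integer, independent of $f$. We bound the primes which occur, but not their exponents.
\item Theorem~\ref{thm:lef}(i) holds for almost all $p$ under the weaker hypothesis $\cd(X\setminus Y)\le c$. For connectedness, a bound on the cohomological dimension is enough~\cite[Theorem~2.2]{Hal}.
\end{enumerate}
\end{remark}

\section{Examples of exceptional primes}

In this section $\kk=\mathbb C$.

\subsection{Veronese varieties}

Exceptional primes occur already for smooth ample subvarieties. Let $Y\subset X=\PP^N$ be the $m$-th Veronese image of $\PP^3$, with $m\ge2$. It satisfies the rational Lefschetz theorem, so it is ample, that is, $0$-ample (cf.~\cite[\S7]{Ott}, \cite{dFL}). Here $N-c=4$. If $p$ divides $m$, the hyperplane class restricts to zero in $H^2(Y,\Fp)$. By Theorem~\ref{thm:lef}(iii), such a prime is exceptional.

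\subsection{Complements of coordinate subspaces}

Let $\Delta$ be a simplicial complex with vertices $0,\dots,n$, other than the full simplex. Let $W_1,\dots,W_g$ be its minimal non-faces. The monomials $x^{W_k}:=\prod_{i\in W_k}x_i$ generate the Stanley--Reisner ideal $I\subset\ZZ[x_0,\dots,x_n]$. We denote by $Y_\Delta\subset\PP^n$ its zero locus, and $U:=\PP^n\setminus Y_\Delta$. For $p$ prime or zero, $c_p$ is the projective dimension of $I$ over a field of characteristic $p$.

The link between $c_p$ and the torsion in the cohomology of $U$ is known (cf.~\cite{Yan}). We show that our criterion detects it exactly.

\begin{proposition}\label{prop:toric}
There are a projective toric variety $X\supset U$ and a $c_0$-ample effective Cartier divisor $Y$, with $X\setminus Y=U$, such that for all primes $p$ and all $q\ge0$ the following are equivalent:
\begin{enumerate}
\item $q\ge c_p$;
\item $Y$ is $q$-ample at $p$;
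\item $H^i(U,\cF)=0$ for all constructible $\Fp$-sheaves $\cF$ and all $i>\dim\Supp\cF+q$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Construction.} The fans live in $\mathbb R^{n+1}/\mathbb R(1,\dots,1)$, with coordinates $u_i$. An integral function $\theta$, linear on the cones of a fan, defines a Cartier divisor $D_\theta$. Its coefficients are the values of $\theta$ at the primitive generators of the rays, and it is nef when $\theta$ is convex. For non-empty $W,S\subset\{0,\dots,n\}$, put
\[\psi_W:=\max_{i\in W}u_i-\min_iu_i,\qquad\mu_S:=\min_{i\in S}u_i-\min_iu_i.\]
Let $\mathcal S$ be the family of the sets $S$ which meet every $W_k$. We have
\[\psi:=\min_k\psi_{W_k}=\max_{S\in\mathcal S}\mu_S.\]
Indeed, when $\min_iu_i=0$, both sides equal the largest $t$ for which $\{i\mid u_i\ge t\}\in\mathcal S$.

Let $X\to\PP^n$ be the normalized blow-up of the product of the ideals $(x_i\mid i\in S)$, for $S\in\mathcal S$. It is an isomorphism over $U$. The functions $\mu_S$, $S\in\mathcal S$, are linear on each cone of its fan. They are totally ordered there, because $\min(\mu_S,\mu_{S'})=\mu_{S\cup S'}$ is linear too. Thus $D_\psi$ is an effective Cartier divisor with support $X\setminus U$.

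Let $H:=D_{\psi_{\{0\}}}$, the pull-back of a hyperplane. For a large integer $h>|\mathcal S|$, the divisor $A:=hH-\sum_{S\in\mathcal S}D_{\mu_S}$ is ample. We define
\[Y:=hD_\psi-\sum_{S\in\mathcal S}D_{\mu_S}=h(D_\psi-H)+A.\]
It is effective, with support $X\setminus U$. All these objects have toric models over $\ZZ$.

\smallskip\noindent\emph{A resolution.} We work over a field of characteristic $p\ge0$, on the toric variety $X'$ whose maximal cones are given by the total orderings of the $u_i$. Its fan refines that of $X$.

Take the minimal multigraded free resolution of the quotient by $I$; it has length $c_p+1$. Setting all $x_i=1$ gives an exact complex $F_\bullet$ of vector spaces. Its basis vectors are labelled by their multidegrees, which are subsets of $\{0,\dots,n\}$. The space $F_0$ is a line with empty label, and every other label contains some $W_k$. For a set $R$, the basis vectors whose label is contained in $R$ span a subcomplex $F_\bullet^R$. This is the part of multidegree $R$ of the resolution, so it is exact if $x^R\in I$.

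Fix $l\ge1$. For $t\ge1$, let $\cK^t$ be the sum of the sheaves $\cO(lD_{\psi_W})$, where $W$ runs over the labels of the basis of $F_t$. We have $\psi\le\psi_{W_k}$, and $\psi_W\le\psi_{W'}$ for $W\subset W'$. So the transposed matrices of $F_\bullet$ define a complex
\begin{equation}\label{eq:res}
0\to\cO(lD_\psi)\to\cK^1\to\dots\to\cK^{c_p+1}\to0.
\end{equation}
We check that it is exact on the chart of a maximal cone $\sigma$, for one character $w$ at a time. Let $R$ be the set of indices $i$ for which $w+l\psi_{\{i\}}$ takes a negative value on $\sigma$. The $\psi_{\{i\}}$ are totally ordered on $\sigma$. Hence $w$ occurs in $\cO(lD_{\psi_W})$ if and only if $W\not\subset R$, and it occurs in $\cO(lD_\psi)$ if and only if $x^R\notin I$. So the $w$-part of~\eqref{eq:res} is dual to $F_\bullet/F_\bullet^R$ if $x^R\in I$, and to $F_\bullet$ otherwise. Both complexes are exact.

\smallskip\noindent(i)$\Rightarrow$(ii) Each $D_{\psi_W}-H$ is nef, since $\max_{i\in W}u_i-u_0$ is convex. Twist~\eqref{eq:res} by $\cO(jA-lH)$, with $j\ge0$, and use~\ref{thm:tor}(i). We obtain
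\[H^i\big(X,\cO(l(D_\psi-H)+jA)\big)=0\quad\text{for } i>c_p.\]
Therefore $H^i(X,\cO(lY-jA))=0$ for $i>c_p$ and $l\ge j\ge1$. Every coherent sheaf $\cG$ has a left resolution by sums of sheaves $\cO(-jA)$. It follows that $H^i(X,\cG(lY))=0$ for $i>c_p$ and $l\gg0$. For $p=0$ this says that $Y$ is $c_0$-ample. For $p>0$ it shows that the toric model satisfies Definition~\ref{def:at-p} whenever $q\ge c_p$.

\smallskip\noindent(ii)$\Rightarrow$(iii) This is Theorem~\ref{thm:lef}(i), with $\delta=1$.

\smallskip\noindent(iii)$\Rightarrow$(i) By Hochster's formula~\ref{thm:tor}(ii), there is a set $W$, of cardinality $d+1$ say, with $\tilde H^{d-c_p-1}(\Delta_W;\Fp)\ne0$. Let $\PP^W\cong\PP^d$ be the corresponding coordinate subspace. The map $[x_i]\mapsto[\,|x_i|\,]$ retracts the pair $(\PP^W,Y_\Delta\cap\PP^W)$ onto the pair formed by the simplex on $W$ and $\Delta_W$. Hence $H_c^{d-c_p}(U\cap\PP^W,\Fp)\ne0$. By Poincar\'e duality, $H^{d+c_p}(U\cap\PP^W,\Fp)\ne0$. Now apply (iii) to the constant sheaf on the closed subset $U\cap\PP^W$ of $U$.
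\end{proof}

\begin{example}
Let $\Delta$ be the $2$-skeleton of a triangulated, closed, connected $3$-manifold $M$. The links of its vertices are connected graphs. By Reisner's criterion and the Auslander--Buchsbaum formula, $c_p\ge n-3$, with equality if and only if $H_1(M)$ vanishes with coefficients in a field of characteristic $p$.

(i) Let $M$ be a lens space with fundamental group $\ZZ/m$. Then $Y$ is $(n-3)$-ample, its exceptional primes are exactly those dividing $m$, and the vanishing theorem fails at each of them. So every finite set of primes occurs.

(ii) Let $M$ be the Poincar\'e homology sphere. Then $Y$ is $(n-3)$-ample and has no exceptional primes, so Corollary~\ref{cor:Z} gives the Lefschetz theorem with integer coefficients. On the other hand, $Y\to Y_\Delta$ has connected fibres and $Y_\Delta$ retracts onto $\Delta$. Thus $\pi_1^{alg}(Y)$ surjects onto the binary icosahedral group, while the complete toric variety $X$ is simply connected.

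Hence the kernel in Corollary~\ref{cor:pi}(i) can be non-trivial even without exceptional primes. Also, $X$ is not obtained from $Y$, up to homotopy, by attaching cells of dimension at least three. So in this case the integral theorem cannot be proved by the usual Morse-theoretic argument.
\end{example}

\appendix
\section{Background material}

\subsection{Regularity, toric varieties, monomial ideals}

Let $\cO(1)$ be very ample on a projective scheme over a field. A coherent sheaf $\cH$ is \emph{$a$-regular} if $H^i(\cH(a-i))=0$ for all $i\ge1$.

\begin{theorem}[{Mumford, see~\cite[\S1.8]{Laz}}]\label{thm:mum}
If $\cH$ is $a$-regular, then it is $(a+1)$-regular, $\cH(a)$ is globally generated, and $H^0(\cH(a))\otimes H^0(\cO(l))\to H^0(\cH(a+l))$ is onto for $l\ge0$.
\end{theorem}

\begin{theorem}\label{thm:tor}
The following hold over any field.
\begin{enumerate}
\item {\rm\cite{Dan}} Nef line bundles on complete toric varieties have no higher cohomology. The cohomology of a line bundle is unchanged by a refinement of the fan.
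\item {\rm(Hochster, see~\cite[Ch.~5]{MS})} The $t$-th Betti number of the Stanley--Reisner ideal of $\Delta$ in multidegree $W$ is $\dim\tilde H^{|W|-t-2}(\Delta_W)$, where $\Delta_W$ is the subcomplex induced on $W$. Only squarefree multidegrees occur.
\item {\rm(Reisner, see~\cite[Ch.~5]{MS})} The Stanley--Reisner ring is Cohen--Macaulay if and only if the link of each face, including the empty one, has no reduced homology below its dimension.
\end{enumerate}
\end{theorem}

\subsection{Constructible sheaves}

Schemes are of finite type over an algebraically closed field of characteristic zero. We write $\pD^{\le d}$ for the bounded constructible complexes $\cG$ of $\Fp$-sheaves with $\dim\Supp\cH^t(\cG)\le d-t$ for all $t$. A complex is \emph{perverse} if both it and its Verdier dual lie in $\pD^{\le0}$.

\begin{theorem}\label{thm:perv}
\leavevmode
\begin{enumerate}
\item {\rm(Artin, see~\cite[4.1.1]{BBD})} If $j$ is an affine morphism, then $Rj_*$ preserves $\pD^{\le d}$.
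\item {\rm\cite[4.2.4]{BBD}} If $f$ is proper, with fibres of dimension at most $e$, then $Rf_*$ maps $\pD^{\le0}$ to $\pD^{\le e}$.
\item {\rm\cite[\S1]{Ill}} If $\cM$ is a locally constant constructible $\Fp$-sheaf on an lci scheme of pure dimension $v$, then $\cM[v]$ is perverse.
\end{enumerate}
\end{theorem}

\subsection{$p$-adic geometry}

Let $C$ be a $p$-adic field and $\cX$ a flat projective $\cO_C$-scheme; it is automatically of finite presentation. We use the notation~\ref{not:model}.

\begin{theorem}[{\cite[Theorem~3.13]{Sch1}}]\label{thm:sch}
Let $g:T'\to T$ be a proper morphism of $C$-schemes of finite type, and $\cG$ a bounded constructible complex of $\Fp$-sheaves on $T'$. The cone of the natural map
\[(Rg_*\cG)\otimes\cO^+/p\to Rg^\ad_*(\cG\otimes\cO^+/p)\]
has almost zero cohomology sheaves. In particular, if $T'$ is proper over $C$, then
\[H^i(T',\cG)\otimes\cO_C/p\to H^i(T'^{\,\ad},\cG\otimes\cO^+/p)\]
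has almost zero kernel and cokernel.
\end{theorem}

The reference treats sheaves; the case of complexes follows by truncation.

A quasi-coherent sheaf on $\cX_0$ is \emph{almost coherent} if, on every affine open set and for every $\eps>0$, it receives a map from a finitely presented module whose kernel and cokernel are killed by $p^\eps$.

\begin{theorem}[{\cite{Zav}; compare~\cite[\S3]{Bha}}]\label{thm:zav}
\leavevmode
\begin{enumerate}
\item Let $\cF$ be a constructible $\Fp$-sheaf on $\cX_C$. The sheaves $R^t\nu_*(\cF\otimes\cO^+/p)$ are quasi-coherent and almost coherent. They are almost zero for $t>\dim\cX_C$.
\item The quasi-coherent, almost coherent sheaves on $\cX_0$ include the vector bundles, and are stable under kernels and cokernels. For each such sheaf $\cR$ and each $\eps>0$, there is a map from a vector bundle to $\cR$ whose cokernel is killed by $p^\eps$.
\end{enumerate}
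\end{theorem}

For the last assertion, write $\cR$ as the filtered union of its quasi-coherent subsheaves of finite type. One of them contains $p^\eps\cR$, as one checks on a finite affine cover. It is a quotient of a vector bundle, because $\cX_0$ is projective.

Finally, we use a special case of the continuity of \'etale cohomology of adic spaces.

\begin{theorem}[{\cite[\S2.4]{Hub}}]\label{thm:hub}
Let $T_1\supset T_2\supset\cdots$ be quasi-compact open subsets of $\cX^\ad$. Let $\cD$ be a bounded complex of \'etale sheaves whose stalks are acyclic at all geometric points over $\bigcap_aT_a$. Then $\varinjlim_aH^i(T_a,\cD)=0$ for all $i$.
\end{theorem}

\begin{thebibliography}{99}

\bibitem{Ara} D.~Arapura, \textit{Frobenius amplitude and strong vanishing theorems for vector bundles}, with an appendix by D.~Keeler, Duke Math. J. \textbf{121} (2004), 231--267.

\bibitem{BBD} A.~Beilinson, J.~Bernstein, P.~Deligne, \textit{Faisceaux pervers}, Ast\'erisque \textbf{100} (1982).

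\bibitem{Bha} B.~Bhatt, \textit{Cohen--Macaulayness of absolute integral closures}, arXiv:2008.08070.

\bibitem{BG} S.~Bloch, D.~Gieseker, \textit{The positivity of the Chern classes of an ample vector bundle}, Invent. Math. \textbf{12} (1971), 112--117.

\bibitem{Dan} V.~Danilov, \textit{The geometry of toric varieties}, Russian Math. Surveys \textbf{33} (1978), 97--154.

\bibitem{dFL} T.~de Fernex, C.~C.~Lau, \textit{Grothendieck--Lefschetz for ample subvarieties}, arXiv:1911.10385.

\bibitem{Esn} H.~Esnault, \textit{Cohomological dimension in pro-$p$-towers}, arXiv:1806.06488.

\bibitem{Hal} M.~Halic, \textit{Partially ample subvarieties of projective varieties}, arXiv preprint, May 2018.

\bibitem{Har} R.~Hartshorne, \textit{Ample subvarieties of algebraic varieties}, Lecture Notes in Math. 156, Springer, 1970.

\bibitem{Hub} R.~Huber, \textit{\'Etale cohomology of rigid analytic varieties and adic spaces}, Vieweg, 1996.

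\bibitem{Ill} L.~Illusie, \textit{Perversit\'e et variation}, Manuscripta Math. \textbf{112} (2003), 271--295.

\bibitem{Laz} R.~Lazarsfeld, \textit{Positivity in algebraic geometry I}, Springer, 2004.

\bibitem{Lyu} G.~Lyubeznik, \textit{\'Etale cohomological dimension of algebraic varieties}, Ann. of Math. \textbf{137} (1993), 71--128.

\bibitem{MS} E.~Miller, B.~Sturmfels, \textit{Combinatorial commutative algebra}, Springer, 2005.

\bibitem{Ott} J.~C.~Ottem, \textit{Ample subvarieties and $q$-ample divisors}, Adv. Math. \textbf{229} (2012), 2868--2887.

\bibitem{Sch1} P.~Scholze, \textit{Perfectoid spaces: a survey}, Current Developments in Mathematics 2012, International Press, 2013, 193--227.

\bibitem{Sch2} P.~Scholze, \textit{Perfectoid spaces and their applications}, Proceedings of the ICM, Seoul, 2014.

\bibitem{Som} A.~Sommese, \textit{Submanifolds of abelian varieties}, Math. Ann. \textbf{233} (1978), 229--256.

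\bibitem{Tot} B.~Totaro, \textit{Line bundles with partially vanishing cohomology}, J. Eur. Math. Soc. \textbf{15} (2013), 731--754.

\bibitem{Yan} Z.~Yan, \textit{An \'etale analog of the Goresky--MacPherson formula for subspace arrangements}, J. Pure Appl. Algebra \textbf{146} (2000), 305--318.

\bibitem{Zav} B.~Zavyalov, \textit{Almost coherent modules and almost coherent sheaves}, Mem. Eur. Math. Soc., EMS Press, 2025.

\end{thebibliography}

\end{document}
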